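\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\TP}{\mathcal{T}_P}
\newcommand{\OP}{\mathcal{O}_P}
\newcommand{\GA}{\tilde{O}_P^+}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Temperley--Lieb Toeplitz algebras]{A direct homotopy for Temperley--Lieb Toeplitz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Habbestad and Neshveyev that the Toeplitz algebra of every Temperley--Lieb subproduct system is $KK$-equivalent to $\C$, equivariantly with respect to its quantum symmetry group. The proof is an explicit homotopy, obtained by splitting the tensor square of the Fock space into two parts. It uses neither monoidal equivalence nor the Baum--Connes conjecture. We also obtain nuclearity, a complete set of relations and the $K$-theory of the Cuntz--Pimsner algebra by elementary means.
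\end{abstract}


\maketitle

\section*{Introduction}

A homogeneous ideal of noncommutative polynomials determines a subproduct system, and with it a Toeplitz algebra generated by compressed creation operators~\cite{SS}. For the zero ideal this algebra is $KK$-equivalent to $\C$, as a special case of a theorem of Pimsner~\cite{Pim}. For other ideals this can fail~\cite{AGG}, and it takes work to establish when it holds.

Habbestad and Neshveyev~\cite{HN21,HN22} studied the ideals generated by a \emph{Temperley--Lieb} polynomial, meaning $P=\sum_{i,j=1}^m a_{ij}X_iX_j$ with $A\bar A$ a nonzero multiple of a unitary. The main theorem of~\cite{HN22} says that the unit map from $\C$ to the Toeplitz algebra $\TP$ is invertible in $KK^{\GA}$, where $\GA$ is Mrozinski's quantum symmetry group of $P$~\cite{Mro}. Their proof passes to $U_q(2)$ by a unitary monoidal equivalence and identifies the Cuntz--Pimsner algebra $\OP$ by means of a linking algebra. It then extends Voigt's proof of the Baum--Connes conjecture~\cite{Voi} to the dual of $U_q(2)$ and computes the $K$-theory of a crossed product. Earlier, Arici and Kaad~\cite{AK} had treated the polynomials $\sum_i(-1)^iX_iX_{m-i+1}$, equivariantly for $SU(2)$, by constructing an inverse class and carrying out a long homotopy argument.

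The purpose of this note is to give a short homotopy that works for all $P$ and is $\GA$-equivariant. The only input from the Temperley--Lieb theory is Wenzl's recursion, which we prove. About $\GA$ we need nothing beyond its definition, since all our operators are built from~$P$ and are therefore intertwiners.

As in~\cite{AK}, one has to deform an operator on two copies of $\F\otimes\F$, where $\F=\bigoplus_nH_n$ is the Fock space. The simplification comes from treating the \emph{Cartan part}, spanned by the subspaces $H_{k+l}\subset H_k\otimes H_l$, separately from its complement. On the Cartan part the operator is a shift, and a sequence of plane rotations reproduces Pimsner's homotopy. On the complement it is a product of two unitaries, neither of which has full spectrum, so it can be deformed to a scalar.

\smallskip

Section~\ref{sec:prelim} fixes our conventions on Kasparov modules and proves three standard lemmas. In Section~\ref{sec:TL} we introduce the Temperley--Lieb systems and two isometries $R$ and $L$ coming from Wenzl's recursion. We also recover the presentation and nuclearity of $\TP$ (Theorem~\ref{thm:relations}) from the Poisson transform of Arveson and Popescu~\cite{Arv,Pop}. This last result is not used afterwards.

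\smallskip

Section~\ref{sec:K-T} contains the proof of the main theorem (Theorem~\ref{thm:main}). The inverse class and the commutator estimate behind it are taken from~\cite{AK} and~\cite[Section~4]{HN22}. The operator $W=RL^*$, and the idea of building a path of unitaries from its resolvent, go back to~\cite[Section~6]{AK}. Over $\OP$, the shift contained in $W$ is pointed out in~\cite[Section~2.4]{AGN}, where the size of its complement is noted as an obstacle to a direct homotopy. What we add is the treatment of this complement (Lemmas~\ref{lem:J} and~\ref{lem:complement}), after which the remaining commutators can be computed exactly.

\smallskip

In Section~\ref{sec:K-O} we read off the $K$-theory of $\OP$. The results of~\cite{HN22} on Galois objects and on the Baum--Connes conjecture are neither used nor reproved here.

\bigskip

\section{Compact quantum groups and Kasparov modules}\label{sec:prelim}

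We use the equivariant $KK$-theory of Baaj and Skandalis~\cite{BS}. Apart from its definition, we need only that the Kasparov product with the class of a $*$-homomorphism is given by pull-back or push-forward. Our Hilbert modules will all be of the following concrete form.

Let $G$ be a compact quantum group with reduced function algebra $C(G)$. For a separable Hilbert space $M$ carrying a unitary representation of $G$, we denote this representation by $U_M$, and we put $U_{M\otimes M'}=(U_M)_{13}(U_{M'})_{23}$. Fix one such space $\F$ and a separable unital C$^*$-algebra $\B\subset B(\F)$ on which $G$ acts by $x\mapsto U_\F(x\otimes1)U_\F^*$. The Hilbert $\B$-module $M\otimes\B$ is the closed span of the operators $\xi\otimes x\colon\F\to M\otimes\F$, with the action $\eta\mapsto U_{M\otimes\F}(\eta\otimes1)U_\F^*$.

Adjointable maps $M\otimes\B\to M'\otimes\B$ are faithfully represented by operators $M\otimes\F\to M'\otimes\F$, which we again call \emph{adjointable}. The equivariant maps correspond to intertwiners, and the compact ones to elements of $\K(M,M')\otimes\B$, which we call \emph{$\B$-compact}. Thus all computations can be done on Hilbert spaces. If $\dim M<\infty$, then every adjointable operator defined on $M\otimes\F$ is $\B$-compact.

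Let $\lambda$ and $\rho$ be unital equivariant representations of a separable unital $G$-C$^*$-algebra $\A$ by adjointable operators on $X=M\otimes\F$ and $Z=M'\otimes\F$. We call an operator $U\colon Z\to X$ \emph{admissible} if it is an adjointable intertwiner and $\lambda(x)U-U\rho(x)$ is $\B$-compact for all $x\in\A$. Admissibility is preserved by sums, products, adjoints and norm limits. For unitary $U$ it is enough to check the compactness condition on a set that generates $\A$ as a unital C$^*$-algebra. An admissible operator that is unitary modulo $\B$-compact operators defines a class $[U]\in KK^G(\A,\B)$, with $X$ even and $Z$ odd.

\begin{lemma}\label{lem:path}
Let $(U_t)_{0\le t<1}$ be a norm continuous path of admissible unitaries such that $\|\lambda(x)U_t-U_t\rho(x)\|\to0$ as $t\to1$, for all $x$ in a generating set of $\A$. Then $[U_0]=0$.
\end{lemma}

\begin{proof}
Put $\rho_t=U_t^*\lambda(\cdot)U_t$ for $t<1$ and $\rho_1=\rho$. This is a pointwise norm continuous path of equivariant representations, all equal to $\rho$ modulo $\B$-compact operators. The pairs $(\rho_t,\rho)$, with the identity operator, form a homotopy from a cycle representing $[U_0]$ to a degenerate cycle.
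\end{proof}

In the next lemma, and later, we use the convention $\sgn(0)=0$.

\begin{lemma}\label{lem:sign}
There is a constant $\kappa$ with the following property. If $D$ and $D'$ are bounded self-adjoint operators on Hilbert spaces $K$ and $K'$ whose spectra meet $(-\eps,\eps)$ at most in $0$, then for every bounded $x\colon K\to K'$ we have
$$
\|\sgn(D')x-x\sgn(D)\|\le\kappa\eps^{-1}\|D'x-xD\|.
$$
\end{lemma}

\begin{proof}
By rescaling we may take $\eps=1$. Choose a smooth function $g$ that agrees with $\sgn$ at $0$ and outside $(-1,1)$. Since $g'\in C_c^\infty(\R)$, we have $g'(y)=\int h(r)e^{iry}dr$ with $h\in L^1(\R)$, and so $g(y)=\int h(r)(ir)^{-1}(e^{iry}-1)dr$. From
$$
e^{irD'}x-xe^{irD}=i\int_0^re^{ivD'}(D'x-xD)e^{i(r-v)D}\,dv
$$
we see that $\kappa=\|h\|_1$ works.
\end{proof}

The last lemma is familiar from the theory of direct rotations of Davis and Kahan.

\begin{lemma}[cf.~\cite{DK}]\label{lem:rotation}
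Let $w=(w_{ij})_{i,j=0}^1$ be a unitary on a direct sum of two Hilbert spaces. If $w_{00}$ and $w_{11}$ are positive and $w_{11}$ is injective, then $w+w^*\ge0$.
\end{lemma}

\begin{proof}
Put $z=w_{01}+w_{10}^*$. Adding the upper right entries of $w^*w=1$ and $ww^*=1$ gives $w_{00}z=-zw_{11}$. Hence $w_{00}^2z=zw_{11}^2$, and approximating the square root by polynomials we get $w_{00}z=zw_{11}$. Thus $zw_{11}=0$. Since $w_{11}$ has dense range, $z=0$, that is, $w+w^*=2(w_{00}\oplus w_{11})$.
\end{proof}

\bigskip

\section{Temperley--Lieb subproduct systems and their \texorpdfstring{C$^*$}{C*}-algebras}\label{sec:TL}

Let $H=\C^m$, $m\ge2$, with the standard basis $(\xi_i)_i$. We regard $P=\sum_{i,j}a_{ij}X_iX_j$ as the map $\C\to H\otimes H$ sending $1$ to $\sum_{i,j}a_{ij}\xi_i\otimes\xi_j$, and write $A=(a_{ij})_{i,j}$. The polynomial $P$ is Temperley--Lieb exactly when the operator
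$$
\tau=(P^*\otimes1)(1\otimes P)=(\bar AA)^t\in B(H)
$$
is a nonzero multiple of a unitary. We fix such a $P$ and rescale it so that $\tau$ is unitary. Then $|\det A|=1$, so $P^*P=\Tr(A^*A)\ge m\ge2$, and we can write $P^*P=q+q^{-1}$ with $0<q\le1$.

Put $[n]_q=q^{n-1}+q^{n-3}+\dots+q^{1-n}\ge n$ and $\phi(n)=[n]_q/[n+1]_q$. Then $\phi(0)=0$, $\phi(n)\to q$, and for $n\ge1$ we have
\begin{equation}\label{eq:phi}
\frac1{\phi(n)}=[2]_q-\phi(n-1),\qquad \phi(n)\le\frac n{n+1},\qquad 1-\frac{\phi(n-1)}{\phi(n)}=\frac1{[n]_q^{2}}\le\frac1{n^2}.
\end{equation}
The middle inequality follows from the first identity by induction.

The subproduct system of $P$ consists of $H_0=\C$, $H_1=H$ and
$$
H_n=\bigcap_{r=0}^{n-2}\ker\big(1^{\otimes r}\otimes P^*\otimes1^{\otimes(n-r-2)}\big)\subset H^{\otimes n}\qquad(n\ge2).
$$
We also set $H_{-1}=0$. Let $f_n$ be the projection $H^{\otimes n}\to H_n$, let $\F=\bigoplus_{n\ge0}H_n$, and let $e_n$ be the projection $\F\to H_n$. The Toeplitz algebra $\TP\subset B(\F)$ is generated by $1$ and the operators
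$$
S_i\zeta=f_{n+1}(\xi_i\otimes\zeta)\qquad(\zeta\in H_n).
$$
Their adjoints remove the first tensor factor: $\zeta=\sum_i\xi_i\otimes S_i^*\zeta$ for $\zeta\in H_n$, $n\ge1$. Hence $\sum_iS_iS_i^*=1-e_0$. As $H_0$ is cyclic, $\TP$ contains $\K(\F)$, and one puts $\OP=\TP/\K(\F)$. We let a convergent sequence $f\in c=C(\Z_+\cup\{\infty\})$ act as $\sum_nf(n)e_n\in\TP$. In particular, $\phi\in\TP$.

\smallskip

The compact quantum group $\GA$~\cite{Mro,HN22} is defined by the universal $*$-algebra generated by a unitary $d$ and the entries of a unitary matrix $V=(v_{ij})_{i,j=1}^m$ with $VAV^t=dA$. Its coproduct makes $V$ a representation on $H$, and $d$ a representation on a one-dimensional space~$\C_d$. The defining relation says that
$$
P\colon\C_d\to H\otimes H
$$
is an intertwiner. Therefore each $H_n$ is a subrepresentation of $H^{\otimes n}$, and we get a representation~$U_\F$ on $\F$. It satisfies $U_\F(S_j\otimes1)U_\F^*=\sum_iS_i\otimes v_{ij}$ and so defines an action of $\GA$ on~$\TP$.

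For $k,l\ge1$, restricting $1^{\otimes(k-1)}\otimes P^*\otimes1^{\otimes(l-1)}$ gives an intertwiner
$$
\partial_{k,l}\colon H_k\otimes H_l\to H_{k-1}\otimes\C_d\otimes H_{l-1}.
$$
We put $\partial_{k,l}=0$ if $k=0$ or $l=0$, and often suppress the factor $\C_d$. In all cases the definition of the spaces $H_n$ gives
\begin{equation}\label{eq:kernel}
\ker\partial_{k,l}=H_{k+l}.
\end{equation}
The two identities in the next lemma are a form of Wenzl's recursion~\cite{Wen}.

\begin{lemma}\label{lem:Wenzl}
For all $k,l\ge1$, we have
$$
\phi(k)\partial_{k,1}\partial_{k,1}^*=1,\qquad\phi(l)\partial_{1,l}\partial_{1,l}^*=1,\qquad\phi(l)\partial_{k,l}\partial_{k,l}^*\ge\frac1k.
$$
\end{lemma}

\begin{proof}
For $k=1$ the first identity reads $P^*P=[2]_q$. Let $k\ge2$ and suppose it holds for $k-1$. By~\eqref{eq:kernel} we then have $f_k=1-\phi(k-1)\partial_{k-1,1}^*\partial_{k-1,1}$ on $H_{k-1}\otimes H$. Given $\zeta\in H_{k-1}\otimes H_{l-1}$, put $\eta=(1\otimes\partial_{1,l}^*)\zeta\in H_{k-1}\otimes H\otimes H_l$. Then $\partial_{k,l}^*\zeta=(f_k\otimes1)\eta$, so
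\begin{equation}\label{eq:norm}
\begin{split}
\|\partial_{k,l}^*\zeta\|^2&=\|\eta\|^2-\phi(k-1)\|(\partial_{k-1,1}\otimes1)\eta\|^2\\
&=\|\eta\|^2-\phi(k-1)\big\|(1^{\otimes(k-2)}\otimes f_l)(1^{\otimes(k-2)}\otimes\tau\otimes1^{\otimes(l-1)})\zeta\big\|^2.
\end{split}
\end{equation}
For $l=1$ this equals $([2]_q-\phi(k-1))\|\zeta\|^2=\phi(k)^{-1}\|\zeta\|^2$, which proves the first identity by induction. The second is its mirror image, with $\tau^*$ in place of $\tau$.

For $k=1$ the inequality follows from the second identity. For $k\ge2$ we now know that $\phi(l)\|\eta\|^2=\|\zeta\|^2$, so \eqref{eq:norm} and~\eqref{eq:phi} give $\phi(l)\partial_{k,l}\partial_{k,l}^*\ge1-\phi(k-1)\phi(l)\ge1/k$.
\end{proof}

Define intertwiners
$$
R=\begin{pmatrix}R_0\\R_1\end{pmatrix}\colon\F\otimes H\to\F\oplus(\F\otimes\C_d),\qquad
L=\begin{pmatrix}L_0\\L_1\end{pmatrix}\colon H\otimes\F\to\F\oplus(\C_d\otimes\F)
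$$
by
$$
R|_{H_k\otimes H}=\begin{pmatrix}f_{k+1}\\ \phi(k)^{1/2}\partial_{k,1}\end{pmatrix},\qquad
L|_{H\otimes H_l}=\begin{pmatrix}f_{l+1}\\ \phi(l)^{1/2}\partial_{1,l}\end{pmatrix}.
$$
By~\eqref{eq:kernel} and the lemma, these restrictions are unitaries onto $H_{k+1}\oplus H_{k-1}$ and $H_{l+1}\oplus H_{l-1}$. Hence
\begin{equation}\label{eq:RL}
R^*R=1,\qquad L^*L=1,\qquad RR^*=(1-e_0)\oplus1,\qquad LL^*=(1-e_0)\oplus1.
\end{equation}
Moreover, $L$ is a $2\times m$ matrix over $\TP$, since
\begin{equation}\label{eq:L}
L_0(\xi_i\otimes\zeta)=S_i\zeta,\qquad L_1(\xi_i\otimes\zeta)=\sum_j\bar a_{ij}S_j^*\phi^{1/2}\zeta.
\end{equation}

This is all that Section~\ref{sec:K-T} requires. Before going there we reprove two structural results from~\cite[Section~2]{HN22}, using the Poisson transform~\cite{Arv,Pop} (see also~\cite[Section~8]{SS}) in place of linking algebras. For $f\in c$, write $\gamma(f)(n)=f(n+1)$.

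\begin{theorem}[\cite{HN22}]\label{thm:relations}
The C$^*$-algebra $\TP$ is universal among unital C$^*$-algebras generated by a unital image of $c$ and elements $S_1,\dots,S_m$ such that
$$
fS_i=S_i\gamma(f)\quad(f\in c),\qquad\sum_iS_iS_i^*=1-e_0,\qquad\sum_{i,j}a_{ij}S_iS_j=0,
$$
$$
S_i^*S_j+\phi\sum_{k,l}a_{ik}\bar a_{jl}S_kS_l^*=\delta_{ij}1.
$$
Both $\TP$ and $\OP$ are nuclear.
\end{theorem}

\begin{proof}
The first three relations clearly hold in $\TP$, and by~\eqref{eq:L} the last one is $L^*L=1$. Let~$\U$ be the universal algebra, with generators $T_i$, and let $\pi\colon\U\to\TP$ be the quotient map. For a word $\mu=i_1\dots i_n$, write $T_\mu=T_{i_1}\cdots T_{i_n}$ and $\xi_\mu=\xi_{i_1}\otimes\dots\otimes\xi_{i_n}$. By the first and last relations, the elements $T_\mu fT_\nu^*$ span a dense subspace of $\U$. The first two give $e_0=1-\sum_iT_iT_i^*$ and $e_{n+1}=\sum_iT_ie_nT_i^*$, so already the elements $T_\mu T_\nu^*$ do.

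For $0\le t<1$, put $\Delta_t=(1-t^2\sum_iT_iT_i^*)^{1/2}$ and
$$
\eta_t=\sum_\mu t^{|\mu|}\xi_\mu\otimes\Delta_tT_\mu^*\in\Big(\bigoplus_{n\ge0}H^{\otimes n}\Big)\otimes\U.
$$
The series $\langle\eta_t,\eta_t\rangle=\sum_\mu t^{2|\mu|}T_\mu\Delta_t^2T_\mu^*$ telescopes and converges in norm to $1$. The third relation shows that $\eta_t\in\F\otimes\U$. So $\Phi_t(x)=\langle\eta_t,(x\otimes1)\eta_t\rangle$ is a unital completely positive map $\TP\to\U$. Since $(S_i^*\otimes1)\eta_t=t\eta_tT_i^*$, we have
$$
\Phi_t\pi(T_\mu T_\nu^*)=t^{|\mu|+|\nu|}T_\mu T_\nu^*.
$$
Hence $\Phi_t\pi$ tends pointwise to the identity as $t\to1$, and $\pi$ is isometric. Replacing $\eta_t$ by its partial sums, we approximate $\Phi_t$ by completely positive contractions that factor through the matrix algebras $B(H_0\oplus\dots\oplus H_n)$. Thus $\TP$ is nuclear, and so is its quotient $\OP$.
\end{proof}

\bigskip

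\section{K-theory of \texorpdfstring{$\TP$}{TP}}\label{sec:K-T}

We now come to the main result, which combines \cite[Theorems~3.1 and~4.3]{HN22}.

\begin{theorem}\label{thm:main}
For every Temperley--Lieb polynomial $P$, the unit map $u\colon\C\to\TP$ is a $KK^{\GA}$-equivalence. Its inverse is the class defined by the isometry $R$.
\end{theorem}

We first check that $R$ defines a class and that this class is a one-sided inverse. We then represent the failure of the other identity by a unitary, and deform this unitary in two steps, first off the Cartan part and then on it.

Let $\TP$ act diagonally on $\F\oplus(\F\otimes\C_d)$.

\begin{lemma}[cf.~{\cite[Proposition~5.4]{AK}, \cite[Lemma~4.1]{HN22}}]\label{lem:R}
For $x=S_i$ and $x=S_i^*$, the restriction of $R(x\otimes1)-xR$ to $H_k\otimes H$ has norm $O(1/k)$.
\end{lemma}

\begin{proof}
Put $K_i=(S_i^*\otimes1)R^*-R^*S_i^*$. On the first summand $R^*$ consists of the inclusions $H_{k+1}\subset H_k\otimes H$, so $K_i$ vanishes there. On the second summand it consists of the isometries $w_k=\phi(k)^{1/2}\partial_{k,1}^*\colon H_{k-1}\to H_k\otimes H$. For $k\ge2$ and a unit vector $\zeta\in H_{k-1}$ in this summand,
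$$
\sum_i\xi_i\otimes K_i\zeta=w_k\zeta-(1\otimes w_{k-1})\zeta.
$$
On $H_k\otimes H$ both $w_k^*$ and $1\otimes w_{k-1}^*$ are multiples of $\partial_{k,1}$, so $1\otimes w_{k-1}^*=\theta w_k^*$ there, with $\theta=(\phi(k-1)/\phi(k))^{1/2}$. The two unit vectors on the right therefore have scalar product $\theta$, and by~\eqref{eq:phi},
$$
\sum_i\|K_i\zeta\|^2=2(1-\theta)\le2(1-\theta^2)\le2/k^2.
$$
It remains to note that on $H_k\otimes H$, $k\ge1$, the operator $R(x\otimes1)-xR$ equals $K_i^*$ for $x=S_i$ and, by~\eqref{eq:RL}, $RK_iR$ for $x=S_i^*$.
\end{proof}

These commutators map the finite dimensional spaces $H_k\otimes H$ into mutually orthogonal spaces, so they are compact. Hence $R$ defines a class $\alpha\in KK^{\GA}(\TP,\C)$, with even part $\F\oplus(\F\otimes\C_d)$ and odd part $\F\otimes H$. As $R$ is an equivariant isometry whose cokernel is the trivial representation~$H_0$, we have
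\begin{equation}\label{eq:easy}
[u]\otimes_{\TP}\alpha=1.
\end{equation}

For the other product we use the setting of Section~\ref{sec:prelim} with $\A=\B=\TP$. Put
$$
X_0=\F\otimes\F,\qquad X_1=\F\otimes\C_d\otimes\F,\qquad X=X_0\oplus X_1,\qquad Y=\F\otimes H\otimes\F,\qquad Z=\F\oplus Y.
$$
Let $\lambda(x)$ be the action of $x\in\TP$ on the first tensor factor of $X$ or $Y$, and let $\rho(x)=x\oplus\lambda(x)$ on $Z$. By our convention for tensor products, these representations are equivariant. From now on we write $R$ and $L$ for the isometries
$$
R\otimes1,\ 1\otimes L\colon Y\to X,
$$
and similarly for their components. Both are admissible: $R$ by Lemma~\ref{lem:R}, and $L$ because it is adjointable by~\eqref{eq:L} and commutes with $\lambda$.

For $\zeta\in H_n$, we denote the same tensor, viewed in different subspaces of $X_0$ and $Y$, by
$$
j_k\zeta\in H_k\otimes H_{n-k}\quad(0\le k\le n),\qquad j'_k\zeta\in H_k\otimes H\otimes H_{n-k-1}\quad(0\le k<n).
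$$
In particular, $j_0\colon\F\to X$ is a $\TP$-compact isometry onto $\ker R^*$. So the row $(j_0,R)\colon Z\to X$ is an admissible unitary. It is a $\TP$-compact perturbation of $(0,R)$, and $\rho$ is the identity representation on the odd summand $\F$, whence
\begin{equation}\label{eq:class}
[(j_0,R)]=\alpha\otimes_\C[u]-1\quad\text{in}\quad KK^{\GA}(\TP,\TP).
\end{equation}
We must show that this class is zero.

Define the \emph{Cartan parts} $X^c\subset X_0$ and $Y^c\subset Y$ as the closed spans of all vectors $j_k\zeta$ and $j'_k\zeta$, respectively. Let $X'=X\ominus X^c$ and $Y'=Y\ominus Y^c$. For $\zeta\in H_n$ we have
\begin{equation}\label{eq:shift}
Rj'_k\zeta=j_{k+1}\zeta,\qquad Lj'_k\zeta=j_k\zeta\qquad(0\le k<n),
\end{equation}
while $\ker R^*=H_0\otimes\F$ and $\ker L^*=\F\otimes H_0$. Thus $X^c=RY^c\oplus\ker R^*=LY^c\oplus\ker L^*$, and both $R$ and $L$ restrict to unitaries $Y'\to X'$. The operator
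$$
W=RL^*=\begin{pmatrix}R_0L_0^*&C^*\\ \tilde C&R_1L_1^*\end{pmatrix},\qquad\text{where}\quad C=L_1R_0^*,\quad\tilde C=R_1L_0^*,
$$
therefore preserves $X^c$ and is unitary on $X'$. Since $R_0^*$ and $L_0^*$ consist of inclusion maps,
\begin{equation}\label{eq:corners}
C=\phi(l)^{1/2}\partial_{k,l},\qquad\tilde C=\phi(k)^{1/2}\partial_{k,l}\qquad\text{on}\quad H_k\otimes H_l.
\end{equation}
The key consequence is that $C$ and $\tilde C$ have the same partial isometry $\Omega\colon X_0\to X_1$ in their polar decompositions. Put
$$
D=\begin{pmatrix}0&C^*\\C&0\end{pmatrix},\qquad J=\sgn(D)=\begin{pmatrix}0&\Omega^*\\ \Omega&0\end{pmatrix}.
$$

\begin{lemma}\label{lem:J}
The operator $J$ is admissible, and $J^2$ is the projection onto $X'$.
\end{lemma}

\begin{proof}
By~\eqref{eq:corners} and Lemma~\ref{lem:Wenzl}, we have $CC^*\ge1/k$ on $H_{k-1}\otimes\C_d\otimes\F$. So $C^*$ is injective, and $\ker D=\ker C=X^c$ by~\eqref{eq:kernel}. This proves the second claim.

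The operator $D$ is the direct sum of its restrictions $D_k$ to the spaces
$$
X_{(k)}=(H_k\otimes\F)\oplus(H_{k-1}\otimes\C_d\otimes\F),\qquad k\ge0.
$$
Here $D_0=0$, and for $k\ge1$ the nonzero points of the spectrum of $D_k$ have modulus at least~$k^{-1/2}$. Hence $\sgn(D_k)\in C^*(D_k)$, so $J=\bigoplus_k\sgn(D_k)$ is an adjointable intertwiner.

Next, $\lambda(S_i)$ maps $X_{(k)}$ into $X_{(k+1)}$. As $L$ commutes with $\lambda$, Lemma~\ref{lem:R} shows that $[D,\lambda(S_i)]$ has norm $O(1/k)$ on $X_{(k)}$. By Lemma~\ref{lem:sign} with $\eps=(k+1)^{-1/2}$, the norm of $[J,\lambda(S_i)]$ on~$X_{(k)}$ is $O(k^{-1/2})$. So $[J,\lambda(S_i)]$ is a direct sum of $\TP$-compact operators whose norms tend to zero, and is itself $\TP$-compact. Since $J=J^*$, it follows that $J$ is admissible.
\end{proof}

In particular, the projection $Q=1-L^*J^2L$ onto $Y^c$ is admissible. We can now replace $R$ by~$-L$ off the Cartan part.

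\begin{lemma}\label{lem:complement}
There is a norm continuous path of admissible unitaries from $(j_0,R)$ to
$$
U_0=\big(j_0,\,RQ-L(1-Q)\big).
$$
\end{lemma}

\begin{proof}
Consider $J$ and $W$ as unitaries on $X'=(X_0\ominus X^c)\oplus X_1$. By Lemma~\ref{lem:J} they belong to the unital C$^*$-algebra of admissible operators supported on $X'$. The diagonal entries of $JW$ are
$$
\Omega^*\tilde C=|\tilde C|\quad\text{and}\quad\Omega C^*=|C^*|,
$$
and the second one is injective. By Lemma~\ref{lem:rotation}, the spectrum of $JW$ lies in the closed right half-plane. The spectrum of $J$ lies in $\{\pm1\}$. Hence $W=J\cdot JW$ belongs to the identity component of the unitary group of this C$^*$-algebra, and we can join it to $-1$ by a path $(W_r)_r$ in that group. Then $\big(j_0,\,RQ+W_rL(1-Q)\big)$ is the required path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:easy}, \eqref{eq:class} and Lemma~\ref{lem:complement}, it remains to prove that $[U_0]=0$. We construct a path as in Lemma~\ref{lem:path}.

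Let $0\le t<1$ and $s=(1-t^2)^{1/2}$. For each $n$, define maps $g_k,h_k\colon H_n\to X^c$ by downward recursion:
\begin{equation}\label{eq:rotations}
g_n=j_n,\qquad g_k=sj_k+tg_{k+1},\qquad h_k=-tj_k+sg_{k+1}\qquad(0\le k<n).
\end{equation}
As with $j_k$, the degree $n$ is determined by the argument. Each step rotates the pair $j_k,g_{k+1}$ of isometries with orthogonal ranges into another such pair with the same joint range. Hence $g_0,h_0,\dots,h_{n-1}$ are isometries whose ranges form an orthogonal decomposition of $\bigoplus_{k=0}^nj_kH_n$. We therefore get a unitary $U_t\colon Z\to X$ by setting
$$
U_t\zeta=g_0\zeta,\qquad U_tj'_k\zeta=h_k\zeta\qquad(\zeta\in H_n),\qquad\qquad U_t=-L\quad\text{on}\quad Y'.
$$
By~\eqref{eq:shift}, the operator $\Gamma_t=(1-(1-s)LL^*)(1-tW)^{-1}$ maps $j_k\zeta$ to
$$
s\sum_{r=k}^{n-1}t^{r-k}j_r\zeta+t^{n-k}j_n\zeta=g_k\zeta.
$$
So $U_t=\big(\Gamma_tj_0,\,(s\Gamma_tR-tL)Q-L(1-Q)\big)$. This shows that $(U_t)_{0\le t<1}$ is a norm continuous path of adjointable intertwiners, starting at the unitary $U_0$ of Lemma~\ref{lem:complement}.

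Fix $x=S_i^*$ and put $B_t=\lambda(x)U_t-U_t\rho(x)$. We have to show that $B_t$ is $\TP$-compact and $\|B_t\|\to0$ as $t\to1$.

Consider first $\F\oplus Y^c$. The operator $\lambda(x)$ kills $j_0\zeta$ and $j'_0\zeta$, and for $k\ge1$ it sends $j_k\zeta$ to $j_{k-1}x\zeta$ and $j'_k\zeta$ to $j'_{k-1}x\zeta$. By~\eqref{eq:rotations} it follows that
$$
\lambda(x)g_k\zeta=g_{k-1}x\zeta,\qquad\lambda(x)h_k\zeta=h_{k-1}x\zeta\qquad(k\ge1),
$$
and then that $\lambda(x)g_0\zeta=tg_0x\zeta$ and $\lambda(x)h_0\zeta=sg_0x\zeta$. Therefore
$$
B_t\zeta=(t-1)g_0x\zeta,\qquad B_tj'_0\zeta=sg_0x\zeta,\qquad B_tj'_k\zeta=0\quad(k\ge1).
$$
Thus $B_t(1\oplus Q)$ has norm at most $1-t+s$, which tends to zero. It is supported on $\F\oplus(H_0\otimes H\otimes\F)$, so it is $\TP$-compact.

Consider now $Y'$. Since $L$ commutes with $\lambda(x)$ and $L+U_t$ vanishes on $Y'$, on $Y$ we have
$$
B_t(1-Q)=-(L+U_t)K,\qquad\text{where}\quad K=Q\lambda(x)(1-Q).
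$$
The operator $K$ does not depend on $t$, and it is $\TP$-compact because $Q$ is admissible. From $(L+U_t)j'_k=(1-t)j_k+sg_{k+1}$ we see that $L+U_t$ has norm at most $1-t+s$ on each space $H_k\otimes H\otimes\F$. Hence, for every $N$,
$$
\|(L+U_t)K\|\le(N+1)(1-t+s)\|K\|+2\|\lambda(1-e_0-\dots-e_N)K\|.
$$
The last term tends to zero as $N\to\infty$, by compactness of $K$. So $\|B_t(1-Q)\|\to0$ as $t\to1$, and Lemma~\ref{lem:path} gives $[U_0]=0$.
\end{proof}

\bigskip

\section{K-theory of \texorpdfstring{$\OP$}{OP}}\label{sec:K-O}

The $K$-groups of the Cuntz--Pimsner algebra now follow from the six-term exact sequence, as in~\cite{AK,HN22}.

\begin{corollary}[{\cite[Corollary~4.4]{HN22}}]
If $P$ is a Temperley--Lieb polynomial in $m$ variables, then $K_0(\OP)\cong\Z/(m-2)\Z$, while $K_1(\OP)\cong\Z$ for $m=2$ and $K_1(\OP)=0$ for $m\ge3$.
\end{corollary}

\begin{proof}
Forgetting the action in Theorem~\ref{thm:main}, we get $K_0(\TP)=\Z[1]\cong\Z$ and $K_1(\TP)=0$. Since the isometry $L$ of Section~\ref{sec:TL} is a $2\times m$ matrix over $\TP$, identities~\eqref{eq:RL} give $[e_0]=(2-m)[1]$. The class $[e_0]$ generates $K_0(\K(\F))$, so the six-term sequence of the ideal $\K(\F)\subset\TP$ reduces to
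$$
0\to K_1(\OP)\to\Z\xrightarrow{2-m}\Z\to K_0(\OP)\to0,
$$
and the result follows.
\end{proof}

\bigskip

\end{document}
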